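\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{facts}[equation]{Facts}
\newtheorem{para}[equation]{}

\newcommand{\cc}{\mathcal}
\newcommand{\mbf}{\mathbf}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ho}{\mathrm{Ho}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The homotopy type of a topos as a localic group]{Every locally connected topos has the homotopy type of an atomic topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

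\begin{abstract}
Galois theory attaches to a connected, locally connected topos with a point a prodiscrete localic group, which accounts for cohomology in degree one. We prove that there is always a localic group, in general not prodiscrete, whose classifying topos has the \emph{whole} homotopy type of the given topos. Moreover, atomic topoi and locally connected topoi have equivalent homotopy categories. For a connected complex, locally path connected space or locally noetherian scheme, the group can be taken to be a closed group of permutations. In this sense the $2$-sphere and every connected algebraic variety are of type $K(G,1)$. Without local connectedness, an inverse system of such groups represents cohomology in all degrees. For compact Hausdorff spaces and coherent topoi, a single localic group suffices exactly when the fundamental progroup is strict.
\end{abstract}

\maketitle

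{\sc introduction.}
Let $\cc{E}$ be a connected and locally connected topos with a point. Galois theory provides a prodiscrete localic group whose classifying topos has the same torsors as $\cc{E}$. This group determines nothing beyond degree one: for the $2$-sphere it is trivial. In this paper we show that the limitation comes only from prodiscreteness. Our main result (theorem \ref{main}) is the following.

\vspace{1ex}
\emph{There exist a localic group $G$ and weak homotopy equivalences of topoi $\cc{E} \leftarrow \cc{F} \to \beta G$, where $\beta G$ is the topos of continuous $G$-sets.}
\vspace{1ex}

Thus all the homotopy progroups of $\cc{E}$, and its cohomology with locally constant coefficients, are invariants of a single group acting on sets.

The theory in degree one is due to Grothendieck and Verdier \cite{SGA4}, and its localic form to Moerdijk \cite{M}. Dubuc \cite{D1}, \cite{D2} extended it to topoi that are not locally connected. In \cite{D1} this brought in localic groupoids that are not prodiscrete, and atomic topoi that are not Galois topoi, although they served there only to represent torsors. The existing ways of going beyond degree one all give up groups. They use pro-spaces (Artin-Mazur \cite{AM}), or higher groupoids and higher topoi (To\"en-Vezzosi \cite{TV}, Lurie \cite{HTT}, Hoyois \cite{H}).

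Several earlier theorems realize homotopy types by objects of a special kind. Kan and Thurston \cite{KT} realize the homology of a connected complex by a discrete group, at the cost of changing the homotopy groups. McDuff \cite{Mc} realizes its homotopy type by a monoid. Joyal and Moerdijk \cite{JM} realize the cohomology of any topos by a locale. The work closest to ours is that of Campion and Ye \cite{CY}. They realize every complex as the nerve of a category of structures with the amalgamation property, and the idea of amalgamating complexes over a fixed base is found there. They do not consider sheaves or groups. Also, a nerve is a single space, while the homotopy type of a topos is in general a pro-space that is not constant.

The proof rests on two observations. The first is that covering projections, when they are iterated and allowed to have spaces as fibers, form a category with finite limits in which every cohomology class dies on a cover. If the topos is locally connected, every arrow of this category has a complemented image. It is, however, an $\infty$-category. The second observation is that it can be replaced by the ordinary category of its finite diagrams and their \emph{injective} maps, without changing any cohomology. The group $G$ is then the automorphism group of a suitable strict model of the fiber functor.

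Section 1 describes the group in the case of a complex. Section 2 attaches an ordinary topos to any diagram in an $\infty$-topos, and computes its homotopy type (theorem \ref{type}). Section 3 introduces higher covering projections and proves that they give an atomic topos (theorem \ref{atomic}). In section 4 we prove that atomic topoi and locally connected topoi have equivalent homotopy categories (theorem \ref{equivalence}), and that the classical homotopy category is a localization of a category of atomic topoi (corollary \ref{classical}). Section 5 constructs the group (theorems \ref{main} and \ref{examples}). Section 6 treats topoi that are not locally connected (theorems \ref{progroup} and \ref{compact}).

\vspace{1ex}

\emph{Comparison of the cases.}

For a connected complex, $G$ is the group of deck transformations of a fibration with contractible total space. It is a Polish group if the complex is countable. For a locally path connected space, and for the \'etale topos of a locally noetherian scheme, $G$ is still a topological group.

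For a general connected, locally connected topos with a point, $G$ is a localic group. If no point is given we still obtain an atomic topos.

If the topos is not locally connected, an inverse system of groups represents cohomology in all degrees. A single group can do so only if the fundamental progroup is strict. We prove the converse for compact Hausdorff spaces and for coherent topoi. We do not know whether it holds for every topos.

\vspace{1ex}

{\sc context.}
Topos means Grothendieck topos. We use $\infty$-topoi as a tool, presented as quasi-categories \cite{HTT}. The $\infty$-topos of spaces is $\cc{S}$, and $\gamma\colon \cc{X} \to \cc{S}$ is always the structure morphism. A family of arrows with a common target \emph{covers} if its sum is an effective epimorphism. An object is \emph{truncated} if it is $n$-truncated for some $n$.

A topos $\cc{E}$ is the category of $0$-truncated objects of a $1$-localic $\infty$-topos $\cc{E}_\infty$, and this embeds topoi fully in $\infty$-topoi (\cite{HTT} 6.4.5). For any site of $\cc{E}$, the truncated objects of $\cc{E}_\infty$ are the truncated sheaves of spaces on that site (\cite{HTT} 6.5.2.14, 6.5.2.15).

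For a truncated space $K$ put
$$
T_{\cc{X}}(K) = \Map_{\cc{X}}(1, \gamma^* K).
$$
This functor is corepresented by a pro-object $\Pi\cc{X}$ of truncated spaces, which we call the \emph{homotopy type} of $\cc{X}$. We identify a space with its Postnikov tower, and write $\Pi\cc{E}$ for $\Pi\cc{E}_\infty$. For a locally connected topos, $\Pi\cc{E}$ is a coherent form of the Postnikov tower of the Artin-Mazur homotopy type (\cite{H} section 5). We have $\pi_0 T_{\cc{E}}(K(M,n)) = H^n(\cc{E}, M)$, and $T_{\cc{E}}(BH)$ is the groupoid of $H$-torsors.

A geometric morphism $f$ is a \emph{weak equivalence} if $\Pi f$ is an equivalence. A weak equivalence of locally connected topoi identifies their locally constant sheaves, and the cohomology with coefficients in them (\cite{H} 2.15 and section 3).

An object $Y$ has the same subobjects as $\tau_{\le 0}Y$. It is \emph{connected} if it has exactly two complemented subobjects, and an \emph{atom} if it has exactly two subobjects. A topos or $\infty$-topos is \emph{locally connected} if every object is a sum of connected objects, its \emph{components}. The complemented subobjects are then the unions of components. A topos is \emph{atomic} if every object is a sum of atoms. It is enough to check either condition on a family of generators. By \cite{JT} VIII, 3, Theorem 1, a connected atomic topos with a point is equivalent to $\beta G$, where $G$ is the localic group of automorphisms of the point.

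\tableofcontents

\section{The group of a complex}

Fix an infinite cardinal $\lambda$. Let $\Omega$ be a simplicial set with $\lambda$ simplices in which every map $\partial\Delta^n \to \Omega$, $n \geq 0$, has $\lambda$ nondegenerate fillers. To obtain one, start with the empty simplicial set, attach $\lambda$ cells along every such map, and repeat countably many times. It is a contractible Kan complex. Its purpose is to turn maps into injections.

\begin{proposition} \label{room}
Let $Z \subset Z'$ be simplicial sets. Suppose that $Z$ has fewer than $\lambda$ nondegenerate simplices, and that $Z'$ has only finitely many more. Let $(e,g)\colon Z \to W \times \Omega$ be injective. Then for every extension $e'$ of $e$ to $Z'$ there is an extension $g'$ of $g$ such that $(e',g')$ is injective.
\end{proposition}
\begin{proof}
Add the new nondegenerate simplices one at a time, in order of dimension. At each step, the image of the part of $g'$ already defined has fewer than $\lambda$ nondegenerate simplices. So we can send the next simplex to a nondegenerate filler outside this image. Then $(e',g')$ sends distinct nondegenerate simplices to distinct nondegenerate simplices, and hence is injective.
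\end{proof}

\begin{para} \label{GA} {\bf The group $G_A$.}
Let $A$ be a connected Kan complex with at most $\lambda$ simplices, let $x$ be a vertex, and let $A_{x/} \to A$ be the path fibration. Put
$$
V = A_{x/} \times \Omega, \qquad G_A = \Aut_A(V).
$$
Thus $G_A$ consists of the simplicial automorphisms of $V$ that commute strictly with the projection to $A$. The pointwise stabilizers of the finite subcomplexes of $V$ form a basis of open subgroups.
\end{para}

With the universal covering in place of $V$, this recipe gives $\pi_1(A,x)$. With $V$, it gives a group such that \emph{the topos $\beta G_A$ has the homotopy type of $A$} (theorem \ref{examples}). A site for this topos is formed by the finite complexes over $A$ and their injective maps. We now study such sites in general.

\section{The topos of a diagram}

A \emph{diagram} is a map $q\colon S \to \cc{X}$ from a small simplicial set to an $\infty$-topos. A \emph{figure} is a finite simplicial set $D$ with a map $D \to S$, which need not be injective. An \emph{extension} of $D$ is an injective map of figures $D \to E$ over $S$. We put
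$$
[D] = \lim\,(D \to S \to \cc{X}).
$$
An extension $D \to E$ induces an arrow $[E] \to [D]$, functorially.

\begin{facts} \label{facts} $ $
\begin{enumerate}
\item We have $[\emptyset] = 1$. For two extensions $E$, $E'$ of $D$ we have $[E \cup_D E'] = [E] \times_{[D]} [E']$ (\cite{HTT} 4.4.2.2).
\item Suppose that $S$ is a quasi-category and that $q$ is fully faithful. Then every arrow $Y \to [D]$, with $Y$ in the essential image of $q$, is equivalent over $[D]$ to an arrow $[E] \to [D]$. Indeed, it is a cone on $D \to \cc{X}$, which lifts up to equivalence to a cone $E = D^{\triangleleft} \to S$. The limit $[D^\triangleleft]$ is the value of $q$ at the cone point.
\end{enumerate}
\end{facts}

\begin{definition} \label{site}
The site $\mbf{F}_S$ is the opposite of the category of figures and extensions. A sieve $R$ on $D$ is covering if the arrows $[E] \to [D]$, $E \in R$, cover. We denote by $\cc{B}_S$ the topos of sheaves of sets on $\mbf{F}_S$, and by $h_D$ the sheaf associated to the presheaf represented by $D$.
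\end{definition}

The pullback of $R$ along an extension $D'$ of $D$ contains all the $E \cup_D D'$ with $E \in R$. So covering sieves are stable, by \ref{facts} (1). The other axioms of a topology are clear. The category $\mbf{F}_S$ is essentially small, and $\emptyset$ is its terminal object.

The amalgam $E \cup_D E'$ is \emph{not} a fiber product in $\mbf{F}_S$, since a map that is injective on $E$ and on $E'$ need not be injective on the amalgam. It is nevertheless functorial in $E$ and $E'$, and this is enough for descent.

\begin{proposition} \label{descent}
For every $F \in \cc{X}$, the presheaf $F^\flat(D) = \Map_{\cc{X}}([D], F)$ is a sheaf of spaces on $\mbf{F}_S$.
\end{proposition}
\begin{proof}
Let $R$ be a covering sieve on $D$. We view it as a category of extensions, on which $F^\flat$ is covariant. Let $N$ be the category of nonempty finite sequences $a = (E_0, \dots, E_n)$ of objects of $R$, with the inclusions of subsequences as arrows. Put $E_a = E_0 \cup_D \dots \cup_D E_n$. This is a functor $N \to R$.

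For every extension $E$ of $D$, the map
$$
F^\flat(E) \longrightarrow \lim_{a \in N} F^\flat(E \cup_D E_a)
$$
is an equivalence. Indeed, by \ref{facts} (1) this is descent in $\cc{X}$ for the effective epimorphism $\sum_{E' \in R}\, [E] \times_{[D]} [E'] \to [E]$, with the degeneracies of the \v{C}ech nerve omitted (\cite{HTT} 6.5.3.7). So the vertical arrows in the following square are equivalences:
$$
\xymatrix@C=8ex
  {
   F^\flat(D) \ar[r]^-{\alpha} \ar[d]_{\simeq}
   & \lim_{E \in R} F^\flat(E) \ar[d]^{\simeq} \ar[dl]_{\rho}
   \\
   \lim_{a \in N} F^\flat(E_a) \ar[r]^-{\sigma}
   & \lim_{(E,a) \in R \times N} F^\flat(E \cup_D E_a).
  }
$$
Let $\rho$ be restriction along $N \to R$. Then $\rho\alpha$ is the left vertical arrow. The natural transformations $E \to E \cup_D E_a \leftarrow E_a$ show that $\sigma\rho$ and the right vertical arrow are both homotopic to restriction along the functor $R \times N \to R$, $(E,a) \mapsto E \cup_D E_a$. Thus $\rho\alpha$ and $\sigma\rho$ are equivalences. It follows that $\rho$, and then $\alpha$, are equivalences.
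\end{proof}

\begin{proposition} \label{subobjects}
The lattice of subobjects of $h_D$ is isomorphic to the lattice of those subobjects of $[D]$ that are unions of images of arrows $[E] \to [D]$, with $E$ an extension of $D$.
\end{proposition}
\begin{proof}
Subobjects of $h_D$ correspond to closed sieves on $D$. For a sieve $R$, let $u(R)$ be the union of the images of the $[E]$ with $E \in R$. For $u \subset [D]$, let $R_u$ be the sieve of those $E$ for which $[E] \to [D]$ factors through $u$. It is closed, and $u(R_u) = u$ when $u$ is a union of images.

Now let $R$ be closed and $E \in R_{u(R)}$. The extensions $E \cup_D E'$, $E' \in R$, cover $E$ and belong to $R$. So $E \in R$, and $R = R_{u(R)}$.
\end{proof}

An arrow $Y \to \gamma^*K$ is \emph{constant} if it is homotopic to a composite $Y \to 1 \to \gamma^*K$ in which the second arrow is given by a point of $K$.

\begin{definition} \label{chart}
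A diagram is a \emph{chart} if for every figure $D$, every truncated space $K$ and every arrow $[D] \to \gamma^*K$, the extensions $E$ for which $[E] \to \gamma^*K$ is constant form a covering sieve.
\end{definition}

\begin{theorem} \label{type}
For every chart $S \to \cc{X}$ there is a canonical equivalence $\Pi\cc{B}_S \simeq \Pi\cc{X}$.
\end{theorem}
\begin{proof}
For a truncated space $K$, let $\underline{K}$ be the constant sheaf of spaces on $\mbf{F}_S$. By proposition \ref{descent}, the constant arrows define a natural map
$$
\varepsilon_K \colon \underline{K} \longrightarrow (\gamma^*K)^\flat .
$$
Both sides preserve finite limits in $K$. Definition \ref{chart} says that $\varepsilon_K$ is an effective epimorphism.

We show by induction on $n$ that $\varepsilon_K$ is an equivalence when $K$ is $n$-truncated. For $n = -2$ this is clear. For $n > -2$ it is enough to see that the diagonal of $\varepsilon_K$ is an equivalence. This diagonal is a map over $\underline{K} \times \underline{K}$, which is covered by the points $(k,k')$ of $K \times K$. Its pullback along $(k,k')$ is $\varepsilon_L$, where $L$ is the space of paths from $k$ to $k'$. Since $L$ is $(n-1)$-truncated, the induction is complete.

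Evaluating $\varepsilon_K$ at the terminal object $\emptyset$ gives $T_{\cc{B}_S}(K) \simeq T_{\cc{X}}(K)$, naturally in $K$.
\end{proof}

\begin{proposition} \label{morphisms}
Let $q\colon S \to \cc{X}$ and $q'\colon S' \to \cc{X}'$ be diagrams, and let $f\colon \cc{X}' \to \cc{X}$ be a geometric morphism. Suppose that $S \subset S'$ and $q'|_S = f^*q$.

1. There is a geometric morphism $\phi\colon \cc{B}_{S'} \to \cc{B}_S$ such that $\phi^*L$ is the sheaf associated to $E \mapsto L(E|_S)$, where $E|_S = E \times_{S'} S$. This construction is compatible with composition.

2. If $S$ and $S'$ are charts, the equivalences of theorem \ref{type} identify $\Pi\phi$ with $\Pi f$.
\end{proposition}
\begin{proof}
1. On presheaves of sets or of spaces, the functor $L \mapsto L(-|_S)$ preserves limits and colimits. It sends the presheaf represented by $D$ on $\mbf{F}_S$ to the presheaf represented by $D$ on $\mbf{F}_{S'}$, so its right adjoint is restriction to $\mbf{F}_S$. It sends a covering sieve $R$ to a sieve containing $R$, which is covering because $f^*$ preserves finite limits and covers. Hence it induces an inverse image functor on sheaves.

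2. The functor $f^*$ gives a map $(\gamma^*K)^\flat \to \phi_*(\gamma^*K)^\flat$ that preserves constant arrows. So $\varepsilon_K$ identifies it with the unit $\underline{K} \to \phi_*\underline{K}$. Now evaluate at $\emptyset$.
\end{proof}

\section{Higher covering projections}

In \cite{D2}, covering projections are obtained by descent from the actions of a groupoid $K$. In the present language, this means by base change from a map $\gamma^*K' \to \gamma^*K$ with discrete fibers. We allow arbitrary spaces, and we iterate.

\begin{definition} \label{higher}
An arrow of an $\infty$-topos $\cc{X}$ is a \emph{higher covering projection} if it is a finite composite of base changes of arrows $\gamma^*K' \to \gamma^*K$ induced by maps of spaces $K' \to K$. An object $Y$ is a \emph{higher covering} if $Y \to 1$ is a higher covering projection. We denote by $\Cov(\cc{X})$ the full subcategory of higher coverings.
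\end{definition}

Inverse image functors preserve higher coverings. The inclusion of a complemented subobject is a higher covering projection, being a base change of $1 \to \gamma^*\{0,1\}$.

\begin{proposition} \label{covering} $ $

1. Every arrow of $\Cov(\cc{X})$ is a higher covering projection, and $\Cov(\cc{X})$ is closed under finite limits.

2. If $\cc{X}$ is locally connected, the image of a complemented subobject under a higher covering projection is complemented.
\end{proposition}
\begin{proof}
1. Higher covering projections are closed under composition and base change. They are also closed under taking diagonals. Indeed, the diagonal of a base change of $\gamma^*K' \to \gamma^*K$ is a base change of $\gamma^*K' \to \gamma^*(K' \times_K K')$. The diagonal of a composite $gf$ is the diagonal of $f$ followed by a base change of the diagonal of $g$.

An arrow $Y' \to Y$ between higher coverings is the composite of its graph, which is a base change of $Y \to Y \times Y$, and of a projection, which is a base change of $Y' \to 1$. This proves the first statement, and the second follows.

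2. It is enough to treat a single base change $Y' \to Y$ of an arrow $\gamma^*K' \to \gamma^*K$. Let $u \subset Y'$ be complemented, with image $w \subset Y$. We can cover $Y$ by connected objects $U$ on which $Y \to \gamma^*K$ is constant. Then $U \times_Y Y' = U \times \gamma^*L$ for a space $L$. Since $U$ is connected, the pullback of $u$ is $U \times \gamma^*L'$, where $L'$ is a union of components of $L$. So the pullback of $w$ to $U$ is either empty or all of $U$. Thus $w$ is locally complemented, and hence complemented.
\end{proof}

Call an uncountable regular cardinal $\kappa$ \emph{admissible} if the $\kappa$-compact objects generate $\cc{X}$ under colimits and are closed under finite limits. There are arbitrarily large admissible cardinals (\cite{HTT} 5.4.7.4).

\begin{definition}
A \emph{Galois chart} is a chart with values in $\Cov(\cc{X})$. A \emph{full chart} is a fully faithful functor from a small quasi-category to $\cc{X}$ whose essential image consists of all the $\kappa$-compact objects, for some admissible $\kappa$.
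\end{definition}

\begin{proposition} \label{existence} $ $

1. Every diagram $S_0 \to \Cov(\cc{X})$ extends along an injection $S_0 \subset S$ to a Galois chart.

2. Full charts are charts, and every diagram extends along an injection to a full chart.
\end{proposition}
\begin{proof}
1. Choose an admissible $\kappa$ such that all the vertices of $S_0$ go to $\kappa$-compact objects. Let $\cc{A}$ be a small full subcategory of $\cc{X}$ that contains these objects and consists, up to equivalence, of all the $\kappa$-compact higher coverings. It is closed under finite limits. Factor $S_0 \to \cc{A}$ as an injection $S_0 \subset S$ followed by a trivial Kan fibration. Then $S$ is a quasi-category and $S \to \cc{X}$ is fully faithful.

Let $[D] \to \gamma^*K$ be given. Since $[D]$ is $\kappa$-compact, this arrow factors through $\gamma^*K_0$ for some $\kappa$-small space $K_0$ over $K$. The object $\gamma^*K_0$ is a $\kappa$-small colimit of copies of $1$, so it is $\kappa$-compact. The objects $[D] \times_{\gamma^*K_0} \{k\}$, $k \in K_0$, therefore lie in $\cc{A}$ up to equivalence. They cover $[D]$, and the given arrow is constant on each of them. By \ref{facts} (2) they come from extensions of $D$.

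2. Use the same argument with all the $\kappa$-compact objects.
\end{proof}

\begin{theorem} \label{atomic}
Let $S$ be a Galois chart of a locally connected $\infty$-topos $\cc{X}$. Then $\cc{B}_S$ is an atomic topos with the homotopy type of $\cc{X}$. The atoms contained in $h_D$ correspond to the components of $[D]$.
\end{theorem}
\begin{proof}
By proposition \ref{covering}, each arrow $[E] \to [D]$ has a complemented image. So every union of images is a union of components.

Conversely, let $K$ be the set of components of $[D]$, and apply definition \ref{chart} to the canonical arrow $[D] \to \gamma^*K$. It shows that every component is a union of images.

By proposition \ref{subobjects}, the lattice of subobjects of $h_D$ is the power set of $K$. So the generators $h_D$ are sums of atoms. The statement about homotopy types is theorem \ref{type}.
\end{proof}

\section{The homotopy category of atomic topoi}

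For an ordinary topos, the equivalence of theorem \ref{atomic} is induced by geometric morphisms of ordinary topoi. The link is an acyclic cover, which plays the role of the cover in \cite{JM}.

\begin{proposition} \label{projection}
Let $\cc{E}$ be a topos and $S$ a full chart of $\cc{E}_\infty$.

1. The functor $F \mapsto F^\flat$ is the inverse image of a weak equivalence $p\colon \cc{B}_S \to \cc{E}$.

2. If $\cc{E}$ is locally connected, or atomic, then so is $\cc{B}_S$.

3. Let $f\colon \cc{E}' \to \cc{E}$ and $S \subset S'$ be as in proposition \ref{morphisms}, with $S'$ a full chart of $\cc{E}'_\infty$. Then $p\,\phi \cong f p'$.
\end{proposition}
\begin{proof}
1. The functor $F \mapsto F^\flat$, from $\cc{E}_\infty$ to sheaves of spaces, preserves limits. It also preserves covers. Indeed, let $\{F_i \to F\}$ cover and let $[D] \to F$ be given. Cover the objects $[D] \times_F F_i$ by $\kappa$-compact objects. By \ref{facts} (2), this gives a cover of $D$ on each member of which the section lifts to some $F_i$. Hence the restriction of this functor to $\cc{E}$ is the inverse image of a geometric morphism $p$.

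The inverse image $p^*$ on $\cc{E}_\infty$ is the left Kan extension of its restriction to a small site contained in $\cc{E}$. So there is a natural map $\theta_F\colon p^*F \to F^\flat$, which is an equivalence for $F \in \cc{E}$.

Let $F$ be $n$-truncated, $n \geq 1$, and choose an effective epimorphism $U \to F$ with $U \in \cc{E}$. The terms of its \v{C}ech nerve are $(n-1)$-truncated, and both functors preserve effective epimorphisms and \v{C}ech nerves. By induction, $\theta_F$ is an equivalence for all truncated $F$. The composite
$$
\Map(1,F) \longrightarrow \Map(1, p^*F) \longrightarrow \Map(1,F^\flat) = F^\flat(\emptyset)
$$
is the identity, so its first arrow is an equivalence. Now take $F = \gamma^*K$.

2. By \ref{facts} (2), every subobject of $[D]$ is a union of images. So $h_D$ and $\tau_{\le 0}[D]$ have the same lattice of subobjects, by proposition \ref{subobjects}. Being a sum of connected objects, or of atoms, is a property of this lattice.

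3. Write $[E]'$ for limits formed with $q'$. For $F \in \cc{E}$, composition with $[E]' \to f^*[E|_S]$ gives a natural map of presheaves $F^\flat(E|_S) \to (f^*F)^\flat(E)$. We show that it is locally bijective.

Let $[E]' \to f^*F$ be given. Cover $F$ by arrows $q(s) \to F$, with $s$ a vertex of $S$. Cover each $[E]' \times_{f^*F} f^*q(s)$ by objects $Y$ in the essential image of $q'$. By \ref{facts} (2), each arrow $Y \to [E \sqcup \{s\}]'$ comes from an extension of $E \sqcup \{s\}$. These extensions cover $E$, and on each of them the given section comes from $q(s) \to F$.

Now put $D = E|_S$, and suppose that two arrows $[D] \to F$ agree on $[E]'$. Then $[E]' \to f^*[D]$ factors through $f^*Q$, where $Q$ is their equalizer. Write $Q$ as a union of images of arrows $[D_i] \to [D]$. The extensions $E \cup_D D_i$ cover $E$, and the two sections agree on each of them.
\end{proof}

\begin{corollary} \label{zigzag}
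Let $\cc{E}$ be a locally connected topos, $S$ a Galois chart, and $\hat{S} \supset S$ a full chart. Then $\cc{E} \leftarrow \cc{B}_{\hat{S}} \to \cc{B}_S$ are weak equivalences of locally connected topoi, and $\cc{B}_S$ is atomic.
\qed\end{corollary}

Let $\mbf{LC}$ be the category of locally connected topoi and isomorphism classes of geometric morphisms, and let $\mbf{At}$ be the full subcategory of atomic topoi. We write $\Ho$ for the localization at the weak equivalences, formed in a larger universe.

\begin{theorem} \label{equivalence}
The inclusion induces an equivalence $\Ho(\mbf{At}) \to \Ho(\mbf{LC})$.
\end{theorem}
\begin{proof}
We first construct a functor $\Phi$ from locally connected $\infty$-topoi to $\Ho(\mbf{At})$, using propositions \ref{morphisms} and \ref{existence} throughout. Choose a Galois chart $S_{\cc{X}}$ for each $\cc{X}$, and put $\Phi\cc{X} = \cc{B}_{S_{\cc{X}}}$.

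Let $f^*\colon \cc{X}_0 \to \cc{X}_1$ be an inverse image functor, and write $S_i$ for the chosen charts. Choose a Galois chart $S_{01}$ of $\cc{X}_1$ containing $S_0 \sqcup S_1$, where $S_0$ is mapped through $f^*$. Let $\Phi f$ be the zigzag
$$
\cc{B}_{S_1} \xleftarrow{\ \sim\ } \cc{B}_{S_{01}} \longrightarrow \cc{B}_{S_0}.
$$
Given two choices of $S_{01}$, their pushout over $S_0 \sqcup S_1$ lies in a third choice. So $\Phi f$ is well defined. It is invertible when $f$ is a weak equivalence.

Given also $g^*\colon \cc{X}_1 \to \cc{X}_2$, take a Galois chart of $\cc{X}_2$ containing $S_{01} \cup_{S_1} S_{12}$. It can serve as $S_{02}$, and it shows that $\Phi(fg) = \Phi f \, \Phi g$. Then $\Phi(\mathrm{id})$ is an invertible idempotent, and so is the identity.

Equivalent functors $\cc{X}_0 \to \cc{X}_1$ give the same arrow. Indeed, they are the composites of one functor $\cc{X}_0 \to \Fun(J, \cc{X}_1)$ with the two evaluations, where $J$ is the nerve of the contractible groupoid with two objects. Both evaluations are retractions of the equivalence $\cc{X}_1 \to \Fun(J,\cc{X}_1)$, so $\Phi$ identifies them. In particular $\Phi$ induces a functor $\Ho(\mbf{LC}) \to \Ho(\mbf{At})$.

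For a locally connected topos $\cc{E}$, corollary \ref{zigzag} gives an isomorphism $\Phi\cc{E} \cong \cc{E}$ in $\Ho(\mbf{LC})$. To see that it is natural in $f\colon \cc{E}_1 \to \cc{E}_0$, take a full chart $\hat{S}_{01}$ of $\cc{E}_1$ containing $\hat{S}_0 \cup_{S_0} S_{01} \cup_{S_1} \hat{S}_1$. The diagram
$$
\xymatrix@R=3.5ex
  {
   \cc{B}_{S_1} & \cc{B}_{\hat{S}_1} \ar[l] \ar[r] & \cc{E}_1
   \\
   \cc{B}_{S_{01}} \ar[u] \ar[d] & \cc{B}_{\hat{S}_{01}} \ar[l] \ar[r] \ar[u] \ar[d] & \cc{E}_1 \ar@{=}[u] \ar[d]^f
   \\
   \cc{B}_{S_0} & \cc{B}_{\hat{S}_0} \ar[l] \ar[r] & \cc{E}_0
  }
$$
commutes by proposition \ref{projection}, 3. Its horizontal and upward arrows are weak equivalences, which gives naturality.

If $\cc{E}_0$ and $\cc{E}_1$ are atomic, then so are all the topoi in this diagram, by proposition \ref{projection}, 2. Hence we also have a natural isomorphism $\Phi\cc{E} \cong \cc{E}$ in $\Ho(\mbf{At})$.
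\end{proof}

Let $\mbf{At}_c \subset \mbf{At}$ be the full subcategory of atomic topoi that have the homotopy type of a space.

\begin{corollary} \label{classical}
The functor $\Pi$ is an equivalence from $\Ho(\mbf{At}_c)$ to the homotopy category of CW complexes.
\end{corollary}
\begin{proof}
Spaces embed fully in pro-truncated spaces, since a space is the limit of its Postnikov tower. For a space $A$, let $\hat{A}$ be the limit of the $\infty$-topoi $\cc{S}_{/\tau_{\le n}A}$. Geometric morphisms $\cc{X} \to \hat{A}$ are the same as maps $\Pi\cc{X} \to A$ (\cite{H} section 2).

This limit is computed along the direct images (\cite{HTT} 6.3.3.1), and the categories of $m$-truncated objects do not depend on $n > m$. So $\cc{S}_{/A} \to \hat{A}$ is an equivalence on truncated objects. Therefore $\hat{A}$ is locally connected, and $\Pi\hat{A} \to A$ is an equivalence. It follows that $\Pi\,\Phi\hat{A} \cong A$, naturally in $A$.

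If $\cc{E} \in \mbf{At}_c$ and $A = \Pi\cc{E}$, the natural morphism $\cc{E}_\infty \to \hat{A}$ is a weak equivalence. So $\cc{E} \cong \Phi\cc{E} \cong \Phi\hat{A}$, naturally in $\cc{E}$. This holds in $\Ho(\mbf{At}_c)$, because each auxiliary topos in the proof of theorem \ref{equivalence} has the homotopy type of one of the given ones.
\end{proof}

\section{The group of a locally connected topos}

Let $\cc{X}$ be a connected, locally connected $\infty$-topos with a point $x$, and let $q\colon S \to \cc{X}$ be a Galois chart.

\begin{para} \label{fiber} {\bf The strict fiber functor.}
Let $V_0 \to S$ be a left fibration classified by $x^*q\colon S \to \cc{S}$. For a figure $D$, the simplicial set $\Map_S(D,V_0)$ is a Kan complex that models $\lim_D x^*q = x^*[D]$ (\cite{HTT} 3.3.3.4). For an extension $D \to E$, the restriction $\Map_S(E,V_0) \to \Map_S(D,V_0)$ is a Kan fibration.

Take $\lambda$ infinite and at least the number of simplices of $V_0$, and put $V = V_0 \times \Omega$. Let $\Emb(D,V)$ be the set of injections $D \to V$ over $S$. For such an injection $e$, we write $e_0$ for its first component, which is a point of $x^*[D]$.
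\end{para}

\begin{proposition} \label{point}
The formula $v^*L = \colim_{D \subset V} L(D)$, where $D$ runs over the finite subcomplexes of $V$, defines a point $v$ of $\cc{B}_S$, and $v^*h_D = \Emb(D,V)$.
\end{proposition}
\begin{proof}
The colimit is filtered. So on presheaves the formula preserves colimits and finite limits, and it sends the presheaf represented by $D$ to $\Emb(D,V)$. It remains to show that, given $e \in \Emb(D,V)$ and a covering sieve $R$ on $D$, the map $e$ extends to an injection $E \to V$ for some $E \in R$.

The maps $x^*[E] \to x^*[D]$, $E \in R$, are jointly surjective on $\pi_0$. They are modelled by Kan fibrations, so $e_0$ extends strictly to some $E \in R$. Now apply proposition \ref{room}.
\end{proof}

\begin{theorem} \label{main} $ $

1. Every connected, locally connected $\infty$-topos with a point has the homotopy type of $\beta G$ for a localic group $G$.

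2. For every connected, locally connected topos $\cc{E}$ with a point there are a localic group $G$ and weak equivalences of topoi $\cc{E} \leftarrow \cc{F} \to \beta G$.
\end{theorem}
\begin{proof}
Galois charts exist by proposition \ref{existence}. By theorem \ref{atomic}, $\cc{B}_S$ is atomic and has the homotopy type of $\cc{X}$. In particular it is connected. It has a point by proposition \ref{point}, so $\cc{B}_S \simeq \beta G$ by the theorem of Joyal and Tierney. The second statement follows from corollary \ref{zigzag}.
\end{proof}

\vspace{1ex}
{\bf Topological groups}

\begin{definition}
The point $x$ is \emph{transitive} if, for every connected higher covering $Y$, the automorphisms of the functor $x^*\colon \Cov(\cc{X}) \to \cc{S}$ act transitively on $\pi_0(x^*Y)$.
\end{definition}

The next proof is a back and forth argument in the manner of Fra\"{\i}ss\'e. Its last step, from homogeneity to an equivalence of topoi, is as in Caramello \cite{C}.

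\begin{proposition} \label{topological}
If $x$ is transitive, then $v^*$ induces an equivalence $\cc{B}_S \simeq \beta G$, where $G = \Aut_S(V)$ has the topology of pointwise convergence on simplices.
\end{proposition}
\begin{proof}
Let $c$ be a component of $[D]$. The fiber of the corresponding atom of $h_D$ consists of injections $e$ with $e_0 \in x^*c$. We first show that $G$ is transitive on this fiber.

Let $e$, $e'$ be two of its elements. Since $x$ is transitive, there is an equivalence of left fibrations $\theta\colon V_0 \to V_0$ over $S$ such that $\theta e_0$ is homotopic to $e'_0$ over $S$. Let $W$ be the mapping path object of $\theta$ in the covariant model structure over $S$ (\cite{HTT} 2.1.4). Since $\theta$ is a weak equivalence between fibrant objects, both projections $W \to V_0$ are trivial Kan fibrations. The homotopy lifts $(e_0,e'_0)$ to $W$.

Call a map $Z \to W \times \Omega \times \Omega$ a \emph{partial automorphism} if the two induced maps $Z \to V$ are injective. The pair $(e,e')$ gives one with $Z = D$.

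Suppose that $Z$ has fewer than $\lambda$ nondegenerate simplices, and let $\sigma$ be a simplex of $V$. Identify $Z$ with its first image, and let $Z' \subset V$ be generated by $Z$ and $\sigma$. The map $Z' \to V_0$ lifts along the first projection to a map $Z' \to W$ that extends the given one. This extends the second $V_0$-coordinate to $Z'$. By proposition \ref{room}, the second $\Omega$-coordinate extends so that we again have a partial automorphism. In the same way we can add $\sigma$ to the second image.

Do both for all the simplices of $V$, in at most $\lambda$ steps, taking unions at limit steps. Each step adds finitely many nondegenerate simplices, so there are fewer than $\lambda$ of them at every intermediate stage. At the end both maps $Z \to V$ are bijective. They define $g \in G$ with $ge = e'$.

The group $G$ acts on $v^*L$ with open stabilizers. So $v^*$ lifts to a functor $\cc{B}_S \to \beta G$ that preserves colimits and finite limits. Every atom is a quotient of an atom of some $h_D$, and it covers $1$ because $\cc{B}_S$ is connected and atomic. Hence atoms go to nonempty transitive $G$-sets.

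The functor is therefore bijective on subobjects. Considering graphs, we see that it is full and faithful. Let $G_D$ be the pointwise stabilizer of a finite subcomplex $D \subset V$. Then $G/G_D$ is the fiber of an atom of $h_D$. Every continuous $G$-set is a sum of quotients of such sets by invariant equivalence relations, and these relations lift to $\cc{B}_S$. So the functor is an equivalence.
\end{proof}

\begin{theorem} \label{examples} $ $

1. For every connected Kan complex $A$, the topos $\beta G_A$ of \ref{GA} has the homotopy type of $A$. In particular, every connected countable complex has the homotopy type of $\beta G$ for a closed group $G$ of permutations of a countable set.

2. Let $\cc{E}$ be the topos of sheaves on a connected, locally path connected space, or the \'etale topos of a connected, locally noetherian scheme. Then there are weak equivalences $\cc{E} \leftarrow \cc{F} \to \beta G$, where $G$ is a closed group of permutations of a set.
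\end{theorem}
\begin{proof}
1. Let $\cc{X} = \cc{S}_{/A}$, and let $q\colon A \to \cc{X}$ be the Yoneda embedding. Each $q(a)$ is a base change of $a\colon 1 \to \gamma^*A$, so it is a higher covering. The $q(a)$ cover every object, and every arrow $q(a) \to \gamma^*K$ is constant. By \ref{facts} (2), $q$ is a Galois chart.

At the point $x$ we can take $V_0 = A_{x/}$. The loops at $x$ act on $x^*$, and they are transitive on $\pi_0(x^*Y)$ for every connected $Y$. So proposition \ref{topological} applies. A countable complex is equivalent to a countable Kan complex, and for this we take $\lambda = \aleph_0$.

2. In both cases $\cc{E}$ is connected and locally connected. Let $x$ be a point of the space, or a geometric point of the scheme. By corollary \ref{zigzag} and proposition \ref{topological}, it is enough to show that $x$ is transitive.

Call a geometric morphism from $Sh([0,1])$ a \emph{path}. For the $\infty$-topos of $[0,1]$ the functor $\gamma^*$ is fully faithful (\cite{HA} A.2.1), so all its higher coverings are constant. A path in $\cc{E}$ therefore gives an equivalence between the fiber functors at its two ends, restricted to $\Cov(\cc{E}_\infty)$.

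Let $Y$ be a connected higher covering, and put $U = \tau_{\le 0}Y$. Two elements of $\pi_0(x^*Y) = x^*U$ are two points of $\cc{E}_{/U}$. Suppose that they are joined by a finite chain of paths. Its image in $\cc{E}$ is a closed chain at $x$, and the resulting automorphism of $x^*$ carries one element to the other.

For a space such a chain exists because $U$ is a connected, locally path connected \'etale space. For a scheme, cover $U$ by connected noetherian \'etale schemes. Any two of them are linked by a finite sequence of nonempty overlaps over $U$. Within each of them, any two geometric points are linked by a finite chain of specializations (\cite{SGA4} VIII, 7). A specialization is a geometric morphism from the Sierpi\'nski space, and so gives a path.
\end{proof}

In particular, the \'etale cohomology of such a scheme with locally constant coefficients is the cohomology of $G$, understood as the derived functors of invariants on discrete $G$-modules.

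\section{Topoi that are not locally connected}

In this section $\cc{E}$ is any connected topos with a point. We present $\Pi\cc{E}$ by a strictly commutative inverse system $(P_i, x_i)$ of pointed, connected, truncated Kan complexes. We may take the index set to be a directed poset in which each element has finitely many predecessors. The fundamental progroup of $\cc{E}$ is $(\pi_1(P_i,x_i))_i$.

The representation theorem of \cite{D1} computes torsors as a colimit over the stages of a localic progroupoid. A representation of this kind exists in all degrees.

\begin{theorem} \label{progroup}
There is an inverse system $(G_i)$ of closed permutation groups and continuous homomorphisms such that
$$
\colim_i \, \pi_0 T_{\beta G_i}(K) \;\cong\; \pi_0 T_{\cc{E}}(K),
$$
naturally in the truncated space $K$. In particular $\colim_i H^n(G_i, M) \cong H^n(\cc{E}, M)$ for all $n$ and all abelian groups $M$.
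\end{theorem}
\begin{proof}
Put $\cc{X}_i = \Fun(P_i, \cc{S})$. The restriction functors $\cc{X}_i \to \cc{X}_j$, $i \leq j$, form a strictly commutative system, compatible with evaluation at the base points. By proposition \ref{existence} we can choose, recursively, Galois charts $S_j$ of $\cc{X}_j$ containing $\colim_{i<j} S_i$. Then all the maps $S_i \to S_j$ are injective.

Construct $V_j \to S_j$ as in \ref{fiber}, using the same universal left fibration and the same $\Omega$ for all $j$. Then $V_i$ is the restriction of $V_j$ to $S_i$. So the groups $G_j = \Aut_{S_j}(V_j)$ form an inverse system.

The base point of each $\cc{X}_j$ is transitive, as in theorem \ref{examples}, 1. By proposition \ref{topological} we have $\cc{B}_{S_j} \simeq \beta G_j$, and these equivalences identify $\cc{B}_{S_j} \to \cc{B}_{S_i}$ with the morphism induced by $G_j \to G_i$. By theorem \ref{type} and proposition \ref{morphisms}, the direct system $\pi_0 T_{\beta G_i}(K)$ is isomorphic to the system $\pi_0 \Map(P_i,K)$.
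\end{proof}

Recall that a progroup is \emph{strict} if it is isomorphic to one with surjective transition maps. We say that $\cc{E}$ is \emph{of compact type} if, for every $n$, the functor $T_{\cc{E}}$ preserves filtered colimits of $n$-truncated spaces. This holds for compact Hausdorff spaces (\cite{HTT} 7.3.1.5, 7.3.1.16). It also holds for coherent topoi (\cite{SAG} A.2.3), and so for the \'etale topos of any quasi-compact and quasi-separated scheme.

For metric continua, the equivalence of the first two conditions below goes back to Krasinkiewicz \cite{K}. The $\infty$-topos $\cc{Y}$ in the proof is a presentation of the classifying $\infty$-topos of a pro-space studied in \cite{H}.

\begin{theorem} \label{compact}
Let $\cc{E}$ be a connected topos of compact type with a point. The following are equivalent:

1. The fundamental progroup of $\cc{E}$ is strict.

2. $\cc{E}$ has the homotopy type of a locally connected topos.

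3. $\cc{E}$ has the homotopy type of $\beta G$ for a localic group $G$.
\end{theorem}
\begin{proof}
Clearly 3 implies 2. The homotopy type of a locally connected topos has a presentation whose transition maps have connected homotopy fibers (\cite{H} section 3), so 2 implies 1. Neither implication uses compactness.

Assume 1. For each $i$, the images of the groups $\pi_1 P_j$ in $\pi_1 P_i$ stabilize. Replace $P_i$ by the pointed covering that corresponds to the stable image. This does not change the pro-object, and now all the transition maps have connected homotopy fibers.

Let $\cc{I}$ be the $\infty$-category of pairs $(i,y)$ with $y \in P_i$. An arrow $(j,z) \to (i,y)$ exists only for $j \geq i$, and is a path from the image of $z$ to $y$. Let $U_j$ be the subterminal presheaf of the objects with index $\geq j$.

Because the homotopy fibers are connected, a sieve on $(i,y)$ that contains one arrow with source of index $j$ contains all the arrows with source in $U_j$. Such arrows exist for every $j$. So the nonempty sieves form a topology, and the sieves cut out by the $U_j$ are cofinal among them. Let $\cc{Y}$ be the $\infty$-topos of sheaves.

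A closed sieve is empty or maximal. Hence $\cc{Y}$ is generated by atoms, and is locally connected. It has the point $L \mapsto \colim_i L(i,x_i)$, since this functor sends each $U_j$ to $1$. By theorem \ref{main}, 1, it only remains to show that $\Pi\cc{Y} \simeq \Pi\cc{E}$.

A presheaf $L$ on $\cc{I}$ restricts to a local system of spaces $L_i$ on each $P_i$. Write $\Gamma$ for the space of sections, and put
$$
\Theta(L) \;=\; \colim_i \Gamma(P_i, L_i) \;\simeq\; \colim_i \, \colim_{j \geq i} \Gamma(P_j, L_i).
$$
The inner colimit on the right is a fiber of $T_{\cc{E}}(|L_i|) \to T_{\cc{E}}(P_i)$, where $|L_i|$ is the total space of $L_i$. Since $P_i$ is truncated and $\cc{E}$ is of compact type, $\Theta$ preserves filtered colimits of $n$-truncated presheaves.

The plus construction of our topology is $L^+ = \colim_j L^{U_j}$. It preserves $n$-truncated presheaves. The map $L \to L^{U_j}$ is an equivalence on the objects of index $\geq j$, so $\Theta$ inverts it. Hence $\Theta$ inverts $L \to L^+$ when $L$ is truncated. The associated sheaf $aL$ is obtained by transfinite iteration of the plus construction (\cite{HTT}, proof of 6.2.2.7). So $\Theta(L) \simeq \Theta(aL)$ for all truncated $L$.

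For a sheaf $L$, the space $L(i,y)$ is the limit of $L$ over the homotopy fiber of $P_j \to P_i$ at $y$, for every $j \geq i$. So all the maps $\Gamma(P_i,L_i) \to \Gamma(P_j,L_j)$ are equivalences, and $\Theta(L)$ is the space of global sections of $L$. Applying this to the constant presheaf on a truncated space $K$, we obtain natural equivalences
$$
T_{\cc{Y}}(K) \simeq \Theta(aK) \simeq \Theta(K) = \colim_i \Map(P_i,K) = T_{\cc{E}}(K),
$$
as required.
\end{proof}

Thus, for topoi of compact type, the only obstruction to describing the whole homotopy type by one localic group lies in degree one.

\end{document}
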